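\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\w}{\widetilde}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[One-sided branching in non-Haken homology spheres]{Taut foliations with one-sided branching in non-Haken homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a pseudo-Anosov homeomorphism of a closed surface of genus at least two, with orientable invariant foliations, that fixes every separatrix. Let $M$ be the exterior of the singular orbits in its mapping torus. We show that every Dehn filling of $M$ along a nonzero multislope close enough to that of the fiber carries a co-orientable taut foliation with one-sided branching. In particular, such foliations exist on infinitely many non-Haken hyperbolic integer homology spheres, for instance on $1/n$-surgery on the knot $8_{12}$ for all large $|n|$. Each of these manifolds carries taut foliations of all three branching types.
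\end{abstract}

\maketitle

\section{Introduction}

All $3$-manifolds below are connected and oriented. All foliations of $3$-manifolds are co-oriented and of class $C^0$.

Let $\F$ be a taut foliation of a closed irreducible $3$-manifold $Y$. The leaves of its lift to $\w Y$ form a simply connected $1$-manifold $\LL$, which need not be Hausdorff. There are three possibilities:

(1) $\LL\cong\R$, and $\F$ is \emph{$\R$-covered}.

(2) $\LL$ branches in exactly one direction, and $\F$ has \emph{one-sided branching}.

(3) $\LL$ branches in both directions, and $\F$ has \emph{two-sided branching}.

Each type has its own structure theory \cite{C2}. Types (1) and (3) are plentiful on rational homology spheres, where they arise from Seifert fibrations, Anosov flows and genuine laminations. Type (2) has been much harder to find. Meigniez \cite{Me} produced the first examples, by tilting the fibers of a surface bundle. Calegari \cite{C1} developed the theory and gave further examples; see also \cite[Example 4.43]{C2} and the summary in \cite[Section 1.3]{Z3}.

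One-sided branching also bears on the L-space conjecture, since it forces $\pi_1(Y)$ to be left-orderable \cite{Z1}. This criterion gives new information only when $b_1(Y)=0$. The closest result that we know in that range is the following.

\begin{thm}[Zhao \cite{Z2,Z3}]\label{Zhao}
Consider a pseudo-Anosov mapping torus with boundary whose monodromy reverses a co-orientation of the stable foliation. For each multislope in an explicit multi-interval, admissible systems of arcs on the fiber determine taut foliations of the Dehn filling. Each of these foliations is $\R$-covered or has one-sided branching, and some choice of arcs gives an $\R$-covered one.
\end{thm}

Theorem \ref{Zhao} does not say whether its second alternative ever occurs. More generally, we know of no example in the literature that answers either part of the following question.

\begin{question}\label{Q}
Can a taut foliation with one-sided branching exist on a rational homology sphere? Can it exist on a non-Haken manifold?
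\end{question}

We answer both parts affirmatively.

\subsection{The main results}

\begin{assume}\label{A}
$S$ is a closed oriented surface of genus at least two. The map $\psi:S\to S$ is an orientation-preserving pseudo-Anosov homeomorphism with orientable invariant foliations, and it fixes each singular point and each separatrix.
\end{assume}

Every pseudo-Anosov map of $S$ with orientable invariant foliations has a power of this kind. Let $\Sigma$ be obtained from $S$ by blowing up the singular points to circles $C_1,\dots,C_h$. Let $\varphi:\Sigma\to\Sigma$ be the induced map and $M$ its mapping torus. On the boundary torus $T_i\supset C_i$, let $\ell_i$ be the class of $C_i$ and $\mu_i$ the class of a closed orbit of the suspension flow. The class $a\mu_i+b\ell_i$ has slope $a/b$. We write $M(\mathbf r)$ for the Dehn filling with multislope $\mathbf r=(r_1,\dots,r_h)$.

\begin{thm}\label{main}
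Under Assumption \ref{A}, there is $\varepsilon>0$ such that $M(\mathbf r)$ admits a taut foliation with one-sided branching for every nonzero rational multislope $\mathbf r\in(-\varepsilon,\varepsilon)^h$.
\end{thm}

The excluded filling $M(\mathbf 0)$ is the mapping torus of $\psi$, which is the setting of Meigniez's examples. The other two types also occur on the same manifolds.

\begin{prop}\label{others}
The manifolds in Theorem \ref{main} also admit an $\R$-covered taut foliation and a taut foliation with two-sided branching.
\end{prop}

We include Proposition \ref{others} only for comparison. Its first half adapts \cite{Z3}, and its second half is a construction of Gabai \cite{Ga}.

\subsection{Applications to Dehn surgeries on knots}

For $g\geqslant2$, let $K_g\subset S^3$ be the boundary of the linear plumbing of $2g$ Hopf bands with alternating signs. This is the two-bridge knot with Conway notation $2\,2\cdots2$ ($2g$ entries). For example, $K_2=8_{12}$.

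\begin{cor}\label{knots}
Fix $g\geqslant2$. For all sufficiently large $|n|$, the manifold $S^3_{1/n}(K_g)$ is a non-Haken hyperbolic integer homology sphere that carries a taut foliation with one-sided branching. It also carries taut foliations of the other two types.
\end{cor}

\begin{remark}
Theorem \ref{main} concerns monodromies that preserve the co-orientation. We do not decide whether the particular foliations of Theorem \ref{Zhao} can branch, and we make no attempt to optimize $\varepsilon$.
\end{remark}

\subsection{Organization}

Section \ref{prelim} fixes conventions and states the results that we quote. Theorem \ref{main} is proved in Section \ref{proof}, and Proposition \ref{others} and Corollary \ref{knots} in Section \ref{last}.

Our branched surfaces consist of several copies of the fiber joined by product disks, as in \cite{Ro,KR}. To exclude sink disks we use the device of \cite{Z2}: the disks lie over arcs transverse to the stable foliation, and consecutive layers of disks are co-oriented oppositely. This alternation also keeps leaves at bounded height along stable leaves, which prevents branching in one direction; compare \cite{Z3}. The new step forces branching in the other direction. We choose the arcs to contain a periodic zigzag of saddle connections and split the branched surface open along it. Some leaf must then contain a loop homotopic to a closed orbit.

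\section{Preliminaries}\label{prelim}

\subsection{Conventions}

Give $S$ a translation structure with local coordinates $(x,y)$ in which $\psi$ has derivative $\operatorname{diag}(\lambda^{-1},\lambda)$, where $\lambda>1$. The stable foliation is horizontal. The $i$th singular point has cone angle $p_i\pi$, where $p_i\geqslant4$ is even. We parametrize $C_i$ by the angle $\theta\in\R/p_i\pi\Z$, with $\theta=0$ pointing in the positive $x$-direction. The horizontal separatrices start at the points $\theta=k\pi$, and $\varphi$ fixes these points.

We use the following standard properties \cite{FLP}.
\begin{itemize}
\item[(P1)] No saddle connection is horizontal or vertical.
\item[(P2)] Every nonempty open subset of $S$ meets all sufficiently long horizontal segments.
\item[(P3)] Periodic points are dense.
\end{itemize}

For a positive even integer $N$ to be chosen later, we write
\[M=\Sigma\times\R\,/\,(u,t)\sim(\varphi^{-1}(u),t+N).\]
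The suspension flow is $\partial_t$, and $\w M=\w\Sigma\times\R$. By Thurston's hyperbolization theorem $\Int M$ is hyperbolic. A \emph{cusp} is a boundary line of $\w\Sigma$. When discussing flat geometry we regard it as a point in the metric completion of $\Int\w\Sigma$.

Let $Y=M(\mathbf r)$, where $r_i=a_i/b_i$ in lowest terms and $b_i\geqslant1$. Let $\pi:\w M\to\w Y$ be the natural map. For a cusp $\xi$ over $C_i$, let $\Omega_\xi\subset\w Y$ be the union of the lifted filling solid torus adjacent to $\pi(\xi\times\R)$ with the sets $\pi(\rho\times\R)$, where $\rho$ ranges over the horizontal separatrices at $\xi$.

By Fried's surgery \cite{Fr}, $Y$ carries a pseudo-Anosov flow in which the $i$th core is an orbit with $p_ib_i$ prongs. The set $\Omega_\xi$ is the stable leaf of a lift of this orbit, thickened along the orbit. The usual separation property of stable leaves \cite{FM} gives:

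\begin{fact}\label{sectors}
$\w Y-\Omega_\xi$ has $p_ib_i$ components, arranged cyclically. The element $\ell_i$ of the stabilizer of $\xi$ moves each of them by $p_i$ steps.
\end{fact}

\subsection{Leaf spaces}

We refer to \cite[Chapter 4]{C2}. For $L,L'\in\LL$, write $L<L'$ if a positively oriented transversal in $\w Y$ runs from $L$ to $L'$. This is a partial order. Every transversal embeds in $\LL$, and any two transversals from $L$ to $L'$ have the same image. Up to reversing the co-orientation, $\F$ has one-sided branching exactly when it is not $\R$-covered and any two leaves have a common lower bound.

\subsection{Branched surfaces}

Let $N(B)$ be a fibered neighborhood of a branched surface $B$, with horizontal boundary $\partial_hN(B)$. Let $E(B)$ be the closure of $M-N(B)$. The \emph{sectors} of $B$ are the pieces into which the branch locus cuts it. Along the branch locus, the \emph{branch direction} points from the side with two sheets to the side with one. An edge of a sector is an \emph{exit} if the branch direction there points out of the sector. Sink disks and half sink disks are disk sectors without exits.

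Following \cite{Li1,Li2}, $B$ is \emph{laminar} if:
\begin{itemize}
\item[(L1)] $\partial_hN(B)$ is incompressible and $\partial$-incompressible in $E(B)$, none of its components is a sphere or a properly embedded disk, and $E(B)$ contains no monogon;
\item[(L2)] $E(B)$ is irreducible, and $\partial M\cap E(B)$ is incompressible in it;
\item[(L3)] $B$ contains no Reeb branched surface;
\item[(L4)] $B$ has no trivial bubble, sink disk or half sink disk.
\end{itemize}
A trivial bubble is a particular kind of ball component of $E(B)$. Condition (L3) holds if $B$ carries no torus and no annulus. A train track on a torus \emph{realizes} a slope if it fully carries a union of closed curves of that slope.

\begin{thm}[Li {\cite[Theorem 2.2]{Li2}}; see {\cite[Section 2.4]{KR}} for several boundary tori]\label{Li}
Let $B\subset M$ be a laminar branched surface that carries no torus and cuts $\partial M$ into bigons. Suppose that $B\cap T_i$ realizes the rational slope $r_i$ for each $i$. Then $B$ fully carries a lamination that meets each $T_i$ in simple closed curves of slope $r_i$.
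\end{thm}

\section{Proof of the main theorem}\label{proof}

\subsection{A periodic zigzag}

Fix a cusp $z$ and a vertical separatrix that leaves $z$ downward. We call this separatrix the \emph{axis}, and we use coordinates in which it is $\{0\}\times(-\infty,0)$. Let $\w\varphi$ be the lift of $\varphi$ that preserves $z$ and the axis. The next lemma uses the empty rectangles familiar from veering triangulations \cite{Gu}.

\begin{lm}\label{zigzag}
There are a positive even integer $N$, cusps $\xi_n$ and saddle connections $\w e_n$ from $\xi_n$ to $\xi_{n+1}$, for $n\in\Z$, with the following properties.

(a) $\w e_{n+N}=\w\varphi^{-1}(\w e_n)$.

(b) $\w e_n$ points up and to the right for even $n$, and up and to the left for odd $n$.

(c) At $\xi_n$, the segments $\w e_{n-1}$ and $\w e_n$ lie in the two quadrants adjacent to one horizontal separatrix. This separatrix points to the right for even $n$ and to the left for odd $n$.
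\end{lm}

\begin{proof}
For $y>0$, let $w_+(y)$ be the largest $w$ for which $(0,w)\times(-y,0)$ is a flat open rectangle in $\Int\w\Sigma$ with its left side on the axis. Define $w_-(y)$ in the same way to the left of the axis. By (P1) and (P2), these functions are positive and finite. They are non-increasing and satisfy $w_\pm(y/\lambda)=\lambda w_\pm(y)$.

The outer side of each maximal rectangle contains a cusp. Only finitely many saddle connections of bounded length leave $z$ in a given quadrant. Hence $w_\pm$ are left-continuous step functions whose jumps form discrete subsets of $(0,\infty)$. A jump of $w_\pm$ at depth $y$ is caused by a cusp at $(\pm w_\pm(y^+),-y)$, which is joined to the axis by a horizontal segment. By (P1), $w_+$ and $w_-$ never jump at the same depth.

List all the jumps by decreasing depth. They fall into finite runs that lie alternately on the two sides. Keep the deepest jump of each run. This gives cusps $\xi_n$ at depths $y_n>y_{n+1}$, which we index so that $\xi_n$ is on the left for even $n$. The map $\w\varphi^{-1}$ preserves both sides and divides depths by $\lambda$. It therefore shifts the index by a positive even integer $N$.

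Consider the two maximal rectangles of depth $y_n$. The one on the side of $\xi_n$ contains $\xi_n$ in its bottom edge. On the other side there is no jump in $(y_{n+1},y_n]$, so that rectangle contains $\xi_{n+1}$ in its outer edge. Their union thus contains a rectangle $R_n$ with opposite corners $\xi_n,\xi_{n+1}$ and no cusp in its interior. Let $\w e_n$ be its diagonal. Parts (a) and (b) are immediate. Part (c) holds because $R_{n-1}$ and $R_n$ both contain the horizontal segment from $\xi_n$ to the axis.
\end{proof}

We use this $N$ in the description of $M$. Let $e_n\subset\Sigma$ be the projection of $\w e_n$. It is a properly embedded arc, because a straight segment on a translation surface cannot cross itself. Let $v_n$ be its holonomy vector, and let $\theta_n\in(0,\pi)$ be the argument of $v_n$.

\subsection{Construction of the branched surface}

\begin{lm}\label{arcs}
Let $v$ be a nonzero vector, and let $e$ be either empty or a saddle connection parallel to $v$. There is a union $\alpha\supset e$ of disjoint properly embedded arcs in $\Sigma$ such that:

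(a) its tangent lines are as close as we wish to the direction of $v$;

(b) near $\partial\Sigma$ it consists of all the radial segments parallel to $\pm v$;

(c) it cuts $\Sigma$ into annuli.
\end{lm}

\begin{proof}
Let $Z\subset S$ be the singular set, and let $\eta$ be a constant $1$-form with kernel $\R v$. Its class lies in the rational subspace of $H^1(S,Z;\R)$ consisting of the classes that vanish on $e$. This subspace has a basis of closed forms vanishing near $Z\cup e$. Adding a small combination of them to $\eta$ gives a closed form $\eta'$ with rational class and no new zeros.

A multiple of $\eta'$ is the differential of a map $S\to\R/\Z$ that sends $Z$ to $0$. So every separatrix of $\eta'$ is compact, and the complement of the separatrices is a union of annuli foliated by closed leaves. Let $\alpha$ be the union of the separatrices.
\end{proof}

\begin{construction}\label{B}
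For $0\leqslant n<N$, apply Lemma \ref{arcs} to $(v_n,e_n)$ to obtain $\alpha_n$. Extend to all $n$ by $\alpha_{n+N}=\varphi^{-1}(\alpha_n)$. By Lemma \ref{arcs}(a), we may assume that each $\alpha_n$ is transverse to the horizontal foliation and to $\alpha_{n+1}$.

Choose thin collars $Q_n$ of $\alpha_n$, with the same periodicity. Foliate them by nearly parallel copies of $\alpha_n$ that are radial near $\partial\Sigma$. Choose a function $f_n$ from each component of $Q_n$ onto $[n,n+1]$ that is constant on these copies and satisfies
\begin{equation}\label{mono}
\text{$f_n$ strictly decreases with $x$ for even $n$, and strictly increases with $x$ for odd $n$.}
\end{equation}
We call $\Sigma\times\{n\}$ the $n$th \emph{layer}, $\Sigma\times[n,n+1]$ the $n$th \emph{slab}, and the components of the graph of $f_n$ its \emph{ramps}. Make the choices periodic, and flatten the ramps so that they are tangent to the layers along their upper and lower edges. The layers and ramps descend to a branched surface $B\subset M$.
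\end{construction}

The branched surface $B$ is transverse to the flow, and we take the fibers of $N(B)$ to be flow segments. By Lemma \ref{arcs}(c), each component of $E(B)$ is a product of an annulus with an interval, again fibered by flow segments.

The branch locus in layer $n$ consists of the upper edges of the ramps in slab $n-1$ and the lower edges of the ramps in slab $n$. By \eqref{mono},
\begin{equation}\label{dir}
\text{the vector $(-1)^n\partial_x$ crosses every branch arc of layer $n$ in the branch direction.}
\end{equation}

\subsection{The boundary train tracks and the splitting}\label{track}

Fix $T_i$ and write $p=p_i$. The train track $\tau=B\cap T_i$ consists of $N$ layer circles and of \emph{rungs} coming from the ramps. Slab $n$ has one rung near each angle $\theta_n+k\pi$, for $k\in\Z/p$. Orient $\tau$ by increasing $\theta$. At such an angle, increasing $\theta$ decreases $x$ for even $k$ and increases $x$ for odd $k$. So by \eqref{mono} the rung ascends if $n+k$ is even and descends if $n+k$ is odd.

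Suppose that $k\equiv n\pmod2$. In the interval $((k-1)\pi,k\pi)$, two rungs join layer $n$, one from below and one from above. In the interval $(k\pi,(k+1)\pi)$, two rungs leave it, one upward and one downward. We call this part of $\tau$ the \emph{junction} $J(n,k)$. Three routes lead from $J(n,k)$ to the next junctions:
\begin{itemize}
\item an ascending rung to $J(n+1,k+1)$;
\item a descending rung to $J(n-1,k+1)$;
\item a \emph{level branch} to $J(n,k+2)$.
\end{itemize}

By Lemma \ref{zigzag}(c), the end of $e_{n-1}$ and the start of $e_n$ lie on either side of a point $\theta=k_n\pi$ of one boundary circle, with $k_n\equiv n\pmod2$. Thus the corresponding rungs meet at $J(n,k_n)$. We call this junction \emph{special}. There is exactly one special junction in each layer of $B$.

Let $\sigma_n$ be the train path through $J(n,k_n)$ from the middle of the first of these rungs to the middle of the second. Comparing with the description above gives:
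\begin{equation}\label{sigma}
\text{both rungs of $\sigma_n$ ascend for even $n$, and both descend for odd $n$.}
\end{equation}
By Lemma \ref{zigzag}(b), $\sigma_n$ meets layer $n$ in just the central branch of the junction. At both ends of this branch, the branch direction points into it. The $N$ paths $\sigma_n$ are pairwise disjoint.

\begin{construction}\label{split}
In the ramp over $e_n$, take a thin band around the arc at height $n+\frac12$. Join the bands in slabs $n-1$ and $n$ by a thin collar of $\sigma_n$ in $B$. The union of the $N$ bands and $N$ collars is an embedded annulus $A\subset B$, which meets $\partial M$ in the arcs $\sigma_n$, slightly lengthened. Lift $A$ to a surface in $N(B)$ transverse to the fibers, and split $N(B)$ open along it. Let $B'$ be the resulting branched surface.
\end{construction}

We have $N(B')\subset N(B)$, and $E(B')$ is the disjoint union of $E(B)$ and a product $A\times I$.

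Let $\mu$ be the deck transformation $(u,t)\mapsto(\w\varphi^{-1}(u),t+N)$ of $\w M$. It translates the flow lines over the endpoints of the separatrices at $z$. By Lemma \ref{zigzag}(a) and (c):

\begin{fact}\label{inv}
The lift of $A$ that follows the saddle connections $\w e_n$ is invariant under $\mu$.
\end{fact}

\subsection{Verifying that $B$ and $B'$ are laminar}

\begin{lm}\label{exit}
Every sector of $B$ or $B'$ has an exit.
\end{lm}

\begin{proof}
Both the upper and the lower edge of a ramp are exits. For a sector in layer $n$, start at a generic interior point and move horizontally in the direction $(-1)^n\partial_x$. By (P2) we eventually meet the branch locus. By \eqref{dir}, the first edge that we meet is an exit. This proves the claim for $B$.

Sectors disjoint from $A$ are unchanged in $B'$. The ramp over $e_n$ leaves two sectors outside $A$, and each retains most of one of its two exits. In layer $n$, the sector along $\sigma_n$ loses a thin collar. This collar touches only edges whose branch direction points inward, so the exits of that sector survive.

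The remaining sectors are pieces of the two copies of $A$. The old branch arcs that meet $A$ run across it from $\partial M$ to its frontier in $B$. So each piece has an edge on this frontier. The two copies of $A$ merge there, and that edge is an exit.
\end{proof}

\begin{prop}\label{laminar}
$B$ and $B'$ are laminar, carry no torus, and cut $\partial M$ into bigons.
\end{prop}

\begin{proof}
Each complementary region is a product $W\times I$, where $W$ is an annulus and $W\times\partial I$ is the horizontal boundary. It meets $\partial M$ in products of arcs of $\partial W$ with $I$. This gives (L1), (L2) and the bigons, and shows that there is no trivial bubble. Together with Lemma \ref{exit}, it gives (L4).

A compact connected surface carried by $B$ or $B'$ is positively transverse to the flow. By (P3) it meets a closed orbit, so it is nonzero in $H_2(M,\partial M;\R)$. Since $\Int M$ is hyperbolic, it is not a torus or an annulus. This gives (L3).
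\end{proof}

\subsection{Slopes realized by the boundary train tracks}

\begin{prop}\label{slopes}
For each $i$, the tracks $B\cap T_i$ and $B'\cap T_i$ realize every rational slope $r$ with $|r|\leqslant\frac1{5N}$.
\end{prop}

\begin{proof}
Put $\omega=\frac1{16}$, and let $s\in[-\frac18,\frac18]$ be rational. Give weight $1+s$ to the ascending rungs, weight $1$ to the descending rungs, and weight $\omega$ to the level branches. This determines a positive measure on $\tau=B\cap T_i$.

Its algebraic flux across a circle in the middle of a slab is $ps/2$. The closed orbit $\theta=0$ crosses a junction in each even layer and a level branch in each odd layer. The flux across it is therefore $\frac N2(2+s+2\omega)$. So the measure represents a multicurve of slope
\[r=\frac{ps}{N\left(\frac{17}8+s\right)}.\]
As $s$ varies, $r$ takes every rational value in $[-\frac p{16N},\frac p{18N}]$. This interval contains $[-\frac1{5N},\frac1{5N}]$, since $p\geqslant4$. The claim for $B$ follows.

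For $B'$ we change the measure within its homology class. At a junction, let $U$ be the weight of the incoming ascending rung and $D$ the weight of the outgoing descending rung. Call $U-D$ the \emph{excess}. At present every excess equals $s$.

For each special junction $J(n,k)$ on $T_i$, put $\delta=(-1)^n/4$. Add $\delta$ to the two rungs of the path
\[J(n,k)\to J(n+1,k+1)\to J(n,k+2),\]
and subtract $\delta$ from the two rungs of the path
\[J(n,k)\to J(n-1,k+1)\to J(n,k+2).\]
The switch conditions and the homology class are preserved. This move raises the excess by $\delta$ at $J(n,k)$, lowers it by $\delta$ at $J(n,k+2)$, and changes no other excess. These two junctions are distinct because $p\geqslant4$.

Each rung is affected by at most two of the moves, so all weights remain positive. The special junction in layer $n$ now has excess $s+(-1)^n/4$. This is greater than $\omega$ for even $n$ and less than $-\omega$ for odd $n$.

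Measure the strands in the central branch of a junction from the bottom. Those in $(0,U)$ arrived from below, and those above $U+\omega$ arrived from above. Those in $(0,D)$ will leave downward, and those above $D+\omega$ will leave upward. For even $n$, the interval $(D+\omega,U)$ is nonempty and consists of strands that use both ascending rungs. For odd $n$, the interval $(U+\omega,D)$ is nonempty and consists of strands that use both descending rungs.

By \eqref{sigma}, in either case a band of strands of positive width follows $\sigma_n$. Splitting along the middle of each such band gives a positive rational measure on $B'\cap T_i$ with slope $r$.
\end{proof}

\subsection{The foliation and its leaf space}\label{leaves}

Let $\mathbf r$ be rational with $|r_i|\leqslant\frac1{5N}$ for all $i$, and let $Y=M(\mathbf r)$. By Theorem \ref{Li} and Propositions \ref{laminar} and \ref{slopes}, $B'$ fully carries a lamination $\Lambda$ that meets each $T_i$ in closed curves of slope $r_i$. After thickening finitely many leaves, we may assume that $\partial_hN(B')\subset\Lambda$.

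The complementary regions of $\Lambda$ are products fibered by flow segments. Filling them with product foliations gives a foliation of $M$ that is transverse to the flow and meets $T_i$ in circles of slope $r_i$. Cap these circles with meridian disks to obtain a foliation $\F$ of $Y$.

A leaf of $\Lambda$ either runs over a ramp of $B$ or covers a whole layer. In both cases it meets $\partial M$. The added leaves are parallel to leaves of $\Lambda$, so they meet $\partial M$ too. Hence the cores of the filling solid tori are closed transversals that meet every leaf, and $\F$ is taut.

Let $\LL$ be the leaf space of $\F$. For $u\in\w\Sigma$, the line $\pi(\{u\}\times\R)$ is a transversal. Let $I_u\subset\LL$ be its image, an embedded open interval. Every leaf belongs to some $I_u$ with $u\in\Int\w\Sigma$.

On $T_i$, the leaves are closed curves whose slope differs from that of $\mu_i$. In the universal cover of $T_i$, each leaf therefore crosses each flow line. So $I_u$ is the same for all points $u$ of a cusp $\xi$, and we denote it by $I_\xi$. It is also the image of the adjacent lifted filling solid torus.

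\begin{lm}\label{barrier}
Let $H\subset\w\Sigma$ be a compact horizontal segment, possibly with an endpoint on a cusp. Suppose that a leaf of $\w\Lambda$ contains a point $(u,t)$ with $u\in H$. Then it contains the graph of a function on $H$ through $(u,t)$, with values in $[t-3,t+3]$. Consequently, $I_u$ is the same for all $u\in H$.
\end{lm}

\begin{proof}
The leaf meets $H\times\R$ in curves carried by the train track $\w B\cap(H\times\R)$, which is transverse to the flow lines. Follow the curve through $(u,t)$ in the direction of increasing $x$. By \eqref{mono}, it can only descend in even slabs and only ascend in odd slabs.

It follows that the curve can never leave an even layer, and that from an odd layer it can only pass to an adjacent even layer. For decreasing $x$, the two parities are exchanged. So the curve stays within the stated range of heights, where only finitely many ramps lie over $H$. It therefore continues over all of $H$.

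For $u,u'\in H$, the intervals $I_u$ and $I_{u'}$ thus share leaves arbitrarily far toward both of their ends. Two transversals between the same pair of leaves have the same image, so $I_u=I_{u'}$.
\end{proof}

\begin{prop}\label{lower}
Any two points of $\LL$ have a common lower bound.
\end{prop}

\begin{proof}
For $u,u'\in\Int\w\Sigma$, write $u\sim u'$ if $I_u$ and $I_{u'}$ have a common initial ray. This is an equivalence relation, and it suffices to show that it has only one class. Since $\Int\w\Sigma$ is connected, we need only treat two points $u,u'$ of a compact flat rectangle $R\subset\Int\w\Sigma$ with horizontal and vertical sides.

Choose open disks $O'\Subset O\subset\Int\Sigma$ disjoint from $Q_{-1}\cup Q_0$. As $j\to\infty$, the width of $\w\varphi^{-j}(R)$ tends to infinity and its height tends to zero. By (P2), for large $j$ the projection of its bottom side meets $O'$. The vertical segment that crosses the rectangle from such a point projects into $O$.

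Applying $\w\varphi^{\,j}$, we obtain a vertical segment $V_j$ that crosses $R$ and whose projection misses $Q_{-jN-1}\cup Q_{-jN}$. Thus $V_j\times\{-jN\}$ lies in one sector of $\w B$. Some leaf of $\w\Lambda$ runs over this sector, and hence over all of $V_j$.

The points $u$ and $u'$ are joined to $V_j$ by horizontal segments in $R$. By Lemma \ref{barrier}, this leaf passes over both $u$ and $u'$ at heights within a bounded distance of $-jN$. Letting $j\to\infty$, and again using the uniqueness of images of transversals, we get $u\sim u'$.
\end{proof}

\begin{prop}\label{branch}
Suppose that $z$ lies over $C_i$ and that $r_i\neq0$. Then $\F$ is not $\R$-covered.
\end{prop}

\begin{proof}
Suppose that $\LL\cong\R$. Let $P\cong\pi_1(T_i)$ be the stabilizer of $z\times\R$ in $\pi_1(M)$. It acts on $\LL$ through $\pi_1(Y)$, preserving the orientation and the open interval $I_z$.

The element $\mu\in P$ translates a flow line over $z$, so it fixes no point of $I_z$. On the other hand, a copy of $A$ lies in $\partial_hN(B')$, and hence in a leaf. By Fact \ref{inv}, $\mu$ fixes a point of $\LL$. Therefore $I_z\neq\LL$, and $I_z$ has an endpoint $L\in\LL$. All of $P$ fixes $L$.

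By Lemma \ref{barrier}, applied to the horizontal separatrices at $z$, every point of $\Omega_z$ lies on a leaf that belongs to $I_z$. So the leaf $L$ is disjoint from $\Omega_z$. Being connected, it lies in one component of $\w Y-\Omega_z$, and $\ell_i$ must preserve that component.

However, $0<|r_i|<1$ implies $b_i\geqslant2$. By Fact \ref{sectors}, $\ell_i$ then preserves no component. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

For each $i$, apply Lemma \ref{zigzag} to a cusp over $C_i$, and let $N_i$ be the resulting integer. Put
\[\varepsilon=\min_i\frac1{5N_i}.\]
Let $\mathbf r\in(-\varepsilon,\varepsilon)^h$ be rational and nonzero. Choose $i$ with $r_i\neq0$, and carry out the construction with the cusp chosen over $C_i$. Subsection \ref{leaves} gives a taut foliation of $M(\mathbf r)$. By Propositions \ref{lower} and \ref{branch}, it has one-sided branching. \qed

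\section{The proofs of Proposition \ref{others} and Corollary \ref{knots}}\label{last}

\begin{proof}[The proof of Proposition \ref{others}]
Take $N=2$. In place of the zigzag, choose vectors $v_0,v_1$ in the open first quadrant such that $v_1$ is parallel to neither $v_0$ nor $\operatorname{diag}(\lambda,\lambda^{-1})v_0$. Carry out Construction \ref{B} with $e_n=\emptyset$, keeping the level arcs of the ramps transverse to the vertical foliation as well.

The statements about the unsplit branched surface $B$ in Propositions \ref{laminar} and \ref{slopes} did not use the zigzag. Since $\varepsilon\leqslant\frac1{10}$, we obtain a taut foliation of $M(\mathbf r)$ from $B$ as in Subsection \ref{leaves}.

The functions $f_n$ are now also monotone along vertical segments, in a direction that alternates with $n$. So the proof of Lemma \ref{barrier} applies to vertical as well as horizontal segments. Any two points of $\Int\w\Sigma$ are joined by a chain of such segments. Hence all the intervals $I_u$ coincide, and $\LL=I_u\cong\R$.

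For the second foliation, split open the suspension of the stable foliation. This gives a co-orientable essential lamination of $M(\mathbf r)$. Its complementary regions are ideal polygon bundles with $p_ib_i\geqslant4$ sides, co-oriented alternately inward and outward. Filling them with stacks of saddles gives a taut foliation \cite{Ga}.

Consider a lift of one of these regions. Two outward co-oriented boundary leaves have no common upper bound, since the leaves above them lie in disjoint half-spaces. Likewise, two inward co-oriented boundary leaves have no common lower bound. So the branching is two-sided.
\end{proof}

\begin{proof}[The proof of Corollary \ref{knots}]
The cores of the Hopf bands form a chain $c_1,\dots,c_{2g}$ on the fiber of $K_g$. Up to conjugacy, the monodromy is the product of the twists of one sign along the odd curves with the twists of the opposite sign along the even curves.

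Cap off the fiber to obtain $S$, and apply Thurston's construction \cite{Th} to these two multicurves. The chain can be oriented so that all intersections of odd curves with even curves are positive, and its complement in $S$ is a single disk. We therefore obtain a translation surface with one singular point. The two multitwists are affine maps with derivatives
\[\begin{pmatrix}1&s\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad s>0.\]
Their product $\psi$ has trace $2+s^2$, so it is pseudo-Anosov with orientable invariant foliations.

In the coordinates of this construction, the first multitwist fixes the horizontal separatrices and the second fixes the vertical ones. Each of them therefore maps every first-quadrant sector at the singular point into itself. So $\psi$ fixes the unstable separatrix in each such sector. As it preserves the cyclic order, it fixes all its separatrices, and Assumption \ref{A} holds.

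The associated manifold $M$ is the exterior of $K_g$, and $\ell_1$ is the Seifert longitude. The surgery slopes $1/n$ differ from $\ell_1$ and converge to it as $|n|\to\infty$. Hence Theorem \ref{main} and Proposition \ref{others} apply to $S^3_{1/n}(K_g)$ for all large $|n|$.

These manifolds are integer homology spheres. For large $|n|$ they are hyperbolic, and they include infinitely many homeomorphism types, by Thurston's hyperbolic Dehn surgery theorem. Finally, Hatcher and Thurston \cite{HT} showed that all but finitely many surgeries on a two-bridge knot are non-Haken.
\end{proof}

\begin{thebibliography}{FLP}

\bibitem[C1]{C1} D. Calegari, \emph{Foliations with one-sided branching}, Geom. Dedicata 96 (2003).

\bibitem[C2]{C2} D. Calegari, \emph{Foliations and the geometry of $3$-manifolds}, Oxford University Press, 2007.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

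\bibitem[FM]{FM} S. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic $3$-manifolds}, Topology 40 (2001).

\bibitem[Fr]{Fr} D. Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).

\bibitem[Ga]{Ga} D. Gabai, \emph{Taut foliations of $3$-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier 42 (1992).

\bibitem[Gu]{Gu} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. 79 (1985).

\bibitem[KR]{KR} T. Kalelkar and R. Roberts, \emph{Taut foliations in surface bundles with multiple boundary components}, Pacific J. Math. 273 (2015).

\bibitem[Li1]{Li1} T. Li, \emph{Laminar branched surfaces in $3$-manifolds}, Geom. Topol. 6 (2002).

\bibitem[Li2]{Li2} T. Li, \emph{Boundary train tracks of laminar branched surfaces}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003.

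\bibitem[Me]{Me} G. Meigniez, \emph{Bouts d'un groupe op\'erant sur la droite, II: applications \`a la topologie des feuilletages}, Tohoku Math. J. 43 (1991).

\bibitem[Ro]{Ro} R. Roberts, \emph{Taut foliations in punctured surface bundles, I and II}, Proc. London Math. Soc. 82 and 83 (2001).

\bibitem[Th]{Th} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem[Z1]{Z1} B. Zhao, \emph{Left orderability and taut foliations with one-sided branching}.

\bibitem[Z2]{Z2} B. Zhao, \emph{Co-orientable taut foliations in Dehn fillings of pseudo-Anosov mapping tori with co-orientation-reversing monodromy}, arXiv:2310.01368.

\bibitem[Z3]{Z3} B. Zhao, \emph{Left-orderability in Dehn fillings of pseudo-Anosov mapping tori}, arXiv:2604.04629.

\end{thebibliography}

\end{document}
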